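\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\Gnp{G_{n,p}}
\newcommand\cA{\mathcal{A}}
\newcommand\ind{\mathbf{1}}
\newcommand\aut{\operatorname{aut}}

\begin{document}

\title{A Short Disproof of the DeMarco--Kahn Upper Tail Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How likely is the random graph~$\Gnp$ to contain noticeably more copies of a fixed graph~$H$ than expected?
DeMarco and Kahn proposed a formula for the exponent of this probability, and \v{S}ileikis and Warnke refuted it for infinitely many~$H$.
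We give a shorter, self-contained proof of their theorem.
Its only probabilistic step is a second moment calculation of a few lines: at its appearance threshold, every graph with~$v \le n$ vertices occurs with probability at least~$(3v)^{-v}$.
The same calculation leads to a short proof of their general lower bound.
\end{abstract}

\section{Introduction}
Let~$X_H$ be the number of copies of a fixed graph~$H$ in the binomial random graph~$\Gnp$.
Erd\H{o}s and R\'enyi~\cite{ER} and Bollob\'as~\cite{B81} found out when such copies start to appear, and Janson's inequality controls the lower tail of~$X_H$ (see~\cite{JLR}).
The upper tail is harder, because a few well-placed edges can create a great many copies; see the survey~\cite{UT}.
\begin{problem}[Upper tail problem]\label{pr:UT}
For fixed~$H$ and~$\eps>0$, how does $-\log \Pr(X_H \ge (1+\eps)\E X_H)$ depend on~$n$ and~$p$, up to constant factors?
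\end{problem}
\noindent
Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} gave upper and lower bounds that differ by a factor of order~$\log(1/p)$.
After closing this gap for cliques, DeMarco and Kahn~\cite{DK} conjectured an answer for all~$H$.
Much is now known for regular graphs~\cite{HMS,BB}, and for irregular graphs in a wide range of~$p$~\cite{CHMS}.
The general conjecture, however, was disproved in~2018 by \v{S}ileikis and Warnke~\cite{SW}.

The purpose of this note is to simplify their proof.
We obtain their main theorem, for all of their graphs, from the binomial theorem and the Cauchy--Schwarz inequality.

\subsection{Main result}
For a graph~$G$ we write $v_G$, $e_G$ and~$\Delta_G$ for the number of vertices, the number of edges and the maximum degree.
Put $\mu_G := \E X_G \asymp n^{v_G}p^{e_G}$, and let~$m_G$ be the largest value of~$e_J/v_J$ over the non-empty subgraphs~$J \subseteq G$.
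The conjecture involves the two parameters
\[
\Phi_H := \min_{G \subseteq H:\, e_G \ge 1} \mu_G
\qquad \text{and} \qquad
M_H :=
\begin{cases}
\min_{G \subseteq H:\, e_G \ge 1} \mu_G^{1/\alpha^*_G} & \text{if } p < n^{-1/\Delta_H},\\
n^2p^{\Delta_H} & \text{if } p \ge n^{-1/\Delta_H},
\end{cases}
\]
where~$\alpha^*_G>0$ is the fractional independence number of~$G$.
All we need to know about~$M_H$ is evident from this formula:
\begin{equation}\label{eq:M}
\Phi_H \ge 1 \quad \text{implies} \quad M_H \ge 1 .
\end{equation}
\begin{conjecture}[DeMarco and Kahn~\cite{DK}, in the form of~\cite{SW}]\label{conj:DK}
If~$e_H \ge 1$, $\eps>0$ is fixed and $n^{-1/m_H} < p \le (1+\eps)^{-1/e_H}$, then
\[
-\log \Pr(X_H \ge (1+\eps)\mu_H) = \Theta\bigl(\min\{\Phi_H,\ M_H \log(1/p)\}\bigr).
\]
\end{conjecture}

Let~$C_\ell^{+r}$ be a cycle of length~$\ell$ with~$r$ pendant edges at one of its vertices (Figure~\ref{fig:HF}).
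This graph has exactly one cycle, so $m_{C_\ell^{+r}}=1$ for every~$r$.
The next two statements are Theorem~1 and Remark~2 of~\cite{SW}, with the infinite family of graphs and the constant~$c_H$ made explicit.
\begin{theorem}[\v{S}ileikis and Warnke]\label{thm:main}
Let~$H=C_\ell^{+r}$ with~$\ell \ge 3$ and~$r \ge 2$, and let~$c_H := 1/\ell$.
If~$\eps>0$ is fixed and $n^{-1/m_H} \ll p \ll n^{-1/m_H}(\log n)^{c_H}$, then
\begin{equation}\label{eq:main}
-\log \Pr(X_H \ge (1+\eps)\mu_H) = o\bigl(\min\{\Phi_H,\ M_H \log(1/p)\}\bigr).
\end{equation}
\end{theorem}
\begin{remark}\label{rem:main}
For the same~$H$ and~$\eps$, the left-hand side of~\eqref{eq:main} is~$o(\Phi_H)$ throughout $n^{-1/m_H} \ll p \ll 1$.
\end{remark}

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,scale=0.8,vx/.style={circle,fill,inner sep=1.3pt}]
\draw (0,0) node[vx]{} -- (-1.3,0.75) node[vx]{} -- (-1.3,-0.75) node[vx]{} -- (0,0);
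\foreach \a in {-20,20} \draw (0,0) -- (\a:1.3) node[vx]{};
\node at (-2.2,0) {$H$};
\begin{scope}[xshift=6.5cm]
\draw (0,0) node[vx]{} -- (-1.3,0.75) node[vx]{} -- (-1.3,-0.75) node[vx]{} -- (0,0);
\foreach \a in {-60,-40,-20,0,20,40,60} \draw (0,0) -- (\a:1.3) node[vx]{};
\node at (-2.2,0) {$F$};
\end{scope}
\end{tikzpicture}
\caption{The graphs~$H=C_3^{+2}$ and~$F=C_3^{+z}$, here with~$z=7$.
They have the same appearance threshold~$1/n$, and~$F$ contains~$\binom{z}{2}$ copies of~$H$.}
\label{fig:HF}
\end{figure}

\subsection{Discussion}
The classical lower bound for Problem~\ref{pr:UT} plants a graph~$F$ with many copies of~$H$ at a prescribed place, which has probability~$p^{e_F}$; see~\cite{Vu,JOR}.
The idea of~\cite{SW} is to take~$F=C_\ell^{+z}$ for a growing~$z$, and to let it appear anywhere.
We keep this construction, and change the way its probability is estimated.

The proof in~\cite{SW} splits~$\Gnp$ into two independent rounds.
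It finds a cycle in the first round by quoting the threshold theorem for small subgraphs, conditions on that round, and estimates a binomial point probability to obtain the pendant edges in the second.
We instead apply the second moment method once, to all of~$F$.
The apparent obstacle is that~$F$ grows with~$n$, so that two of its copies can overlap in very many ways.
This obstacle disappears if each vertex of~$F$ is confined to its own block of vertices.
An overlap is then just a subset of~$V(F)$, and the binomial theorem sums over all overlaps.
No rounds, conditioning or quoted results remain, and the shape of~$F$ plays no role beyond its density.

The tools are standard.
The second moment proof of the threshold theorem for a fixed graph goes back to~\cite{ER,RV}, and giving each vertex its own block is familiar from colour-coding~\cite{AYZ} and from the coloured subgraph isomorphism problem~\cite{LRR}.
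The resulting inequality (Lemma~\ref{lem:key}) may well be folklore; our point is that it contains the whole disproof.

Recently Cohen Antonir, Harel, Mousset and Samotij~\cite{CHMS} also obtained lower bounds by letting the planted graph vary over many of its copies.
They found a further counterexample to Conjecture~\ref{conj:DK}, namely~$K_{2,3}$ with a pendant edge at both vertices of degree three.
It concerns~$p=n^{-2/3+o(1)}$, far above the appearance threshold~$n^{-5/6}$ of that graph, and so does not give Theorem~\ref{thm:main}.

\subsection{Organization}
Section~\ref{sec:proof} contains the complete proofs of Theorem~\ref{thm:main} and Remark~\ref{rem:main}.
Section~\ref{sec:ext}, which is not needed for these, treats the more general counterexamples of~\cite{SW} by the same method.
Section~\ref{sec:conc} closes with a few comments.

\section{One second moment: Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:main}}\label{sec:proof}
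The following lemma is non-asymptotic, so the graph~$F$ may depend on~$n$.
\begin{lemma}\label{lem:key}
Let~$F$ be a graph with~$v \le n$ vertices and at least one edge.
If~$p \ge n^{-1/m_F}$, then~$\Gnp$ contains a copy of~$F$ with probability at least~$(3v)^{-v}$.
\end{lemma}
\begin{proof}
Fix disjoint sets~$V_x \subseteq [n]$, $x \in V(F)$, each of size $k := \lfloor n/v \rfloor \ge n/(2v)$.
Each of the~$k^v$ maps~$\phi$ with~$\phi(x) \in V_x$ for all~$x$ defines a copy of~$F$ in~$K_n$.
Let~$Y$ count those copies that lie in~$\Gnp$, so that $\E Y = k^vp^{e_F}$.

Given~$S \subseteq V(F)$, at most~$k^{2v-|S|}$ ordered pairs of maps agree exactly on~$S$.
The two copies of such a pair share at most~$m_F|S|$ edges, so both lie in~$\Gnp$ with probability at most $p^{2e_F-m_F|S|} \le p^{2e_F}n^{|S|}$.
Hence
\begin{equation}\label{eq:second}
\frac{\E Y^2}{(\E Y)^2} \le \sum_{S \subseteq V(F)} \Bigl(\frac{n}{k}\Bigr)^{|S|} = \Bigl(1+\frac{n}{k}\Bigr)^{v} \le (3v)^v ,
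\end{equation}
and $\Pr(Y>0) \ge (\E Y)^2/\E Y^2$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put~$\omega := np$, and suppose for now only that $1 \ll \omega \le n^{1/\ell}$.
Let $F := C_\ell^{+z}$ with $z := \lceil (1+\eps) r\, \omega^{1+\ell/r} \rceil$.
The number of copies of~$H$ in~$F$ is
\[
\binom{z}{r} \ge (z/r)^r \ge (1+\eps)\omega^{\ell+r} \ge (1+\eps)\mu_H .
\]
Since~$1+\ell/r<\ell$, the graph~$F$ has $v = O(\omega^{1+\ell/r}) = o(n)$ vertices.
As~$m_F=1$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:tail}
-\log \Pr(X_H \ge (1+\eps)\mu_H) \le v \log(3v) = O\bigl(\omega^{1+\ell/r}\log \omega\bigr) = o(\omega^\ell).
\end{equation}

It remains to see that the conjectured exponent is~$\Omega(\omega^\ell)$.
A subgraph~$G \subseteq H$ with an edge has $\mu_G \asymp n^{v_G-e_G}\omega^{e_G}$.
Either~$G$ contains the cycle and $v_G \ge e_G \ge \ell$, or~$G$ is a forest and $v_G > e_G \ge 1$.
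Thus, for all~$p \ge 1/n$,
\begin{equation}\label{eq:Phi}
\Phi_H = \Omega\bigl(\min\{\omega^\ell,\ n\omega\}\bigr).
\end{equation}
For $1 \ll \omega \ll (\log n)^{1/\ell}$ this gives~$\Phi_H=\Omega(\omega^\ell)$, and then~\eqref{eq:M} gives $M_H\log(1/p) \ge \log(n/\omega) \gg \omega^\ell$.
\end{proof}
\noindent
The same proof allows any~$c_H<r/(\ell+r)$, since then also $\omega^{1+\ell/r}\log\omega \ll \log n$.

\begin{proof}[Proof of Remark~\ref{rem:main}]
For~$\omega \le n^{1/\ell}$ the claim follows from~\eqref{eq:tail} and~\eqref{eq:Phi}.
For larger~$\omega$ we plant a fixed clique, as in~\cite{Vu}, on $s := \lceil (1+\eps)\omega\rceil + v_H = o(n)$ vertices.
It contains at least $((1+\eps)\omega)^{v_H}/\aut(H) \ge (1+\eps)\mu_H$ copies of~$H$, so the left-hand side of~\eqref{eq:main} is at most $\binom{s}{2}\log(1/p)=O(\omega^2\log(1/p))$.
This is~$o(\omega^\ell)$ because~$\log(1/p) \ll \omega$, and it is~$o(n\omega)$ because~$p\log(1/p) \to 0$.
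Now apply~\eqref{eq:Phi}.
\end{proof}

\section{Extensions to general graphs}\label{sec:ext}
We now let~$H$ be any graph with~$e_H \ge 1$, and write~$m := m_H$ and~$\omega := np^{m}$.
For~$S \subseteq V(H)$ let~$e(S)$ be the number of edges of~$H$ inside~$S$.
In the terminology of~\cite{SW}, a non-empty subgraph~$G \subseteq H$ is \emph{primal} if~$e_G=mv_G$; such a subgraph is necessarily induced.
A primal~$J$ \emph{covers} a primal~$G$ if~$G \subsetneq J$ and no primal subgraph lies strictly between them.
Let~$v_0$ be the least number of vertices in a primal subgraph.

Part~(i) of the next result is~\cite[Lemma~5]{SW}, the general lower bound from which the results of~\cite[Section~3]{SW} are derived.
Its original proof takes several pages, and uses three rounds of exposure, an induction on~$r$ and two applications of Harris' inequality.
Part~(ii) is the first assertion of~\cite[Theorem~4]{SW}.
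\begin{theorem}[\v{S}ileikis and Warnke]\label{thm:general}
Let~$J_1,\dots,J_r$ be distinct primal subgraphs of~$H$ that cover a primal subgraph~$G$, and let~$K := J_1 \cup \dots \cup J_r$.
\begin{enumerate}
\item[\textup{(i)}] If $1 \ll \omega \le n^{1/(2v_H)}$, and $\eps=\eps(n)>0$ satisfies~$\eps=O(1)$ and~$\eps^2\Phi_H \gg 1$, then
\[
-\log \Pr(X_H \ge (1+\eps)\mu_H) = O\bigl((\eps\mu_K)^{1/r}\log\omega\bigr).
\]
\item[\textup{(ii)}] If~$v_K/r<v_0$, then~\eqref{eq:main} holds for fixed~$\eps>0$ and $1 \ll \omega \ll (\log n)^{1/v_0}$.
\end{enumerate}
\end{theorem}
\noindent
We deduce this from a lemma that makes no structural assumption on the planted graph.
As in~\cite{JOR}, it is enough to plant many copies of a subgraph of~$H$.
The gain over planting at a prescribed place is that a cost of order~$e_F\log(1/p)$ becomes one of order~$v_F\log v_F$.
\begin{lemma}\label{lem:general}
There is~$C=C(H)$ such that the following holds for all~$\eps>0$, $n \ge v_H$ and $n^{-1/m} \le p \le 1/2$.
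Let~$K \subseteq H$ have at least one edge.
If some graph~$F$ with~$v \le n$ vertices and~$m_F \le m$ contains at least~$4\eps\mu_K$ copies of~$K$, then
\[
\Pr(X_H \ge (1+\eps)\mu_H) \ge \eps^4 v^{-Cv}.
\]
\end{lemma}
\begin{proof}
Let~$\cA$ be the event~$\{X_H \ge (1+\eps)\mu_H\}$.
For a graph~$B \subseteq K_n$ we write~$\Pr_B$ and~$\E_B$ for probability and expectation conditional on~$B \subseteq \Gnp$.
Identify~$F$ with one of its copies in~$K_n$, and take~$Y$ from the proof of Lemma~\ref{lem:key}, which applies since~$p \ge n^{-1/m} \ge n^{-1/m_F}$.
The event~$\cA$ is invariant under relabelling the vertices, so $\E(Y\ind_{\cA}) = \Pr_F(\cA)\,\E Y$.
By Cauchy--Schwarz and~\eqref{eq:second},
\begin{equation}\label{eq:transfer}
\Pr(\cA) \ge \frac{(\E(Y\ind_{\cA}))^2}{\E Y^2} \ge \Pr_F(\cA)^2\,(3v)^{-v}.
\end{equation}
We bound~$\Pr_F(\cA)$ using the first two conditional moments of~$X_H$.

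Choose a uniformly random copy of~$H$ in~$K_n$, and a uniformly random copy of~$K$ inside it.
The latter is uniform among the~$\mu_K/p^{e_K}$ copies of~$K$ in~$K_n$, so it lies in~$F$ with probability at least~$4\eps p^{e_K}$.
Thus at least a~$4\eps p^{e_K}$ fraction of the~$\mu_H/p^{e_H}$ copies of~$H$ share a copy of~$K$ with~$F$.
Conditioning on~$F$ raises the probability of each of these by at least $p^{e_H-e_K}-p^{e_H} \ge p^{e_H-e_K}/2$, and lowers that of no other copy.
Therefore
\begin{equation}\label{eq:first}
\E_F X_H \ge (1+2\eps)\mu_H .
\end{equation}

Next let~$B \subseteq K_n$ have at most~$b := v+v_H$ vertices.
Given~$S \subseteq V(H)$, there are at most $b^{|S|}n^{v_H-|S|}$ injections~$V(H) \to [n]$ under which~$S$ is the preimage of~$V(B)$.
Each of them embeds~$H$ in~$\Gnp$ with $\Pr_B$-probability at most $p^{e_H-e(S)} \le p^{e_H}n^{|S|}$.
Summing over~$S$, and using $\mu_H \ge \binom{n}{v_H}p^{e_H} \ge (n/v_H)^{v_H}p^{e_H}$, we get
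\[
\E_B X_H \le (b+1)^{v_H}n^{v_H}p^{e_H} \le D\mu_H,
\qquad \text{where } D := \bigl(v_H(b+1)\bigr)^{v_H}.
\]
With~$H'$ ranging over the copies of~$H$ in~$K_n$, it follows that
\[
\E_F X_H^2 = \sum_{H'} \Pr_F(H' \subseteq \Gnp)\, \E_{F \cup H'} X_H \le D\mu_H\, \E_F X_H \le (D\mu_H)^2 .
\]
By~\eqref{eq:first} and Cauchy--Schwarz, $\eps\mu_H \le \E_F(X_H\ind_{\cA}) \le D\mu_H\Pr_F(\cA)^{1/2}$.
Hence~\eqref{eq:transfer} gives $\Pr(\cA) \ge (\eps/D)^4(3v)^{-v}$, which suffices as~$v \ge 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The construction of~$F$ and the density checks follow~\cite{SW}.
The function $S \mapsto m|S|-e(S)$ is non-negative and submodular, so the family of sets on which it vanishes is closed under intersection.
For~$i \neq j$ the graph~$J_i \cap J_j$ is therefore primal, and it equals~$G$ because both~$J_i$ and~$J_j$ cover~$G$.
So the sets $W_i := V(J_i)\setminus V(G)$ are disjoint.
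Consequently $e_K = e_G+\sum_i m|W_i| = mv_K$, and~$\mu_K \asymp \omega^{v_K}$.

(i) Let $z := \lceil (4\eps\mu_K)^{1/r}\rceil$.
Build~$F$ from~$G$ by adding, for each~$i$, $z$~disjoint copies of~$W_i$, each with its own copy of the edges of~$J_i$ that meet~$W_i$.
Then~$F$ contains at least~$z^r \ge 4\eps\mu_K$ copies of~$K$.
For~$T \subseteq W_i$, the number of edges inside~$V(G) \cup T$ that meet~$T$ is $e(V(G) \cup T)-e_G \le m|T|$.
Splitting a vertex set of~$F$ into its part in~$G$ and its parts in the added copies, we conclude that~$m_F \le m$.

Since $\eps\mu_K \ge \eps\Phi_H \gg 1/\eps = \Omega(1)$, the graph~$F$ has
\[
v \le v_Kz = O\bigl((\eps\mu_K)^{1/r}\bigr) = O(\omega^{v_H}) = o(n)
\]
vertices.
Moreover~$p \to 0$, and $\eps^{-2} \ll \Phi_H \le \mu_K = O(\omega^{v_H})$.
Lemma~\ref{lem:general} now bounds the exponent by $Cv\log v+4\log(1/\eps) = O((\eps\mu_K)^{1/r}\log\omega)$.

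(ii) A subgraph~$J \subseteq H$ with an edge has $\mu_J \asymp n^{v_J-e_J/m}\omega^{e_J/m}$.
This equals~$\omega^{v_J}$ if~$J$ is primal, and is at least a fixed positive power of~$n$ otherwise.
Hence~$\Phi_H \asymp \omega^{v_0}$, and~\eqref{eq:M} gives $M_H\log(1/p) = \Omega(\log n) \gg \omega^{v_0}$.
By~(i), the left-hand side of~\eqref{eq:main} is $O(\omega^{v_K/r}\log\omega)=o(\omega^{v_0})$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}
Lemma~\ref{lem:key} is best possible up to a factor~$e^{O(v)}$.
Indeed, if~$F$ is a star with~$v$ vertices and~$p=n^{-1/m_F}$, then the expected number of copies of~$F$ is at most~$1/(v-1)!$.

Its proof also adapts to other values of~$p$.
If we keep the factor~$p^{-m_F|S|}$ in place of~$n^{|S|}$, then the lower bound becomes $\bigl(1+2v/(np^{m_F})\bigr)^{-v}$, for every~$p>0$.
For fixed~$F$ and~$np^{m_F} \to \infty$ this tends to~$1$.
So the one calculation in Section~\ref{sec:proof} also reproves the threshold statement that the original argument takes as an input.

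Finally, this note only bounds the upper tail probability from below.
It does not decide whether the exponent~$\omega^{1+\ell/r}\log\omega$ in~\eqref{eq:tail} has the correct order when~$\omega$ grows slowly, as is expected in~\cite{SW}.

\end{document}
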